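\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cb}{\mathcal B}
\newcommand{\bd}{\mathbf d}
\newcommand{\bc}{\mathbf c}
\newcommand{\thh}{\tilde{\rm H}}
\newcommand{\enp}{\hfill$\Box$\medskip}
\DeclareMathOperator{\spp}{supp}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\den}{den}

\title{Coboundary Expansion of \\ Random Balanced Cayley Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of order $n$ and let $A\subset G$. The balanced Cayley complex $Y_A$ consists of the $(k-1)$-skeleton of the $(k+1)$-fold join $G*\cdots*G$ and of the $k$-simplices whose product lies in $A$. Meshulam conjectured that $Y_A$ is a coboundary expander over $\F_2$ when $A$ is a random set of size $C\log n$. We prove this in every dimension for abelian groups of bounded $2$-rank, which include all cyclic groups and all abelian groups of odd order. For cyclic groups the expansion holds over all fields at once. The same is true of the sum complexes of Linial, Meshulam and Rosenthal. The proof rests on a deterministic criterion that combines the Fourier transform of $A$ with a homological condition. We also show that the conjecture fails for $\Z_2^r$, which requires order $(\log n)^k$ elements, and that every finite group has an expanding set of that size.
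\end{abstract}

\section{Introduction}

Let $G$ be a finite group of order $n\geq 2$, let $k\geq 1$, and let $Y$ be the join of $k+1$ copies of the discrete set $G$. The $k$-simplices of $Y$ correspond to the points of $G^{k+1}$. A nonempty set $A\subset G$ determines the \emph{balanced Cayley complex} \cite{M22}
$$Y_A=Y^{(k-1)}\cup\{x\in G^{k+1}: x_1\cdots x_{k+1}\in A\}.$$
For abelian $G$ and $k<n$ there is also the \emph{sum complex} $X_A$ of \cite{LMR}. Its faces are all subsets of $G$ of size at most $k$, and the $(k+1)$-subsets whose sum lies in $A$. Both are $k$-dimensional versions of Cayley graphs. In this paper we ask when they are expanders in the sense of Linial and Meshulam \cite{LM} and Gromov \cite{Gromov}.

We begin with the definitions. Let $R$ be a nonzero abelian group. For a cochain $\phi\in C^{k-1}(X;R)$ let $|\phi|$ be the size of its support, and let $|\phi|_{\rm csy}$ be the minimum of $|\phi+d\psi|$ over $\psi\in C^{k-2}(X;R)$, where $C^{-1}=R$. The \emph{coboundary expansion} of $X$ is
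$$h_{k-1}(X;R)=\min\left\{\frac{|d\phi|}{|\phi|_{\rm csy}}:~|\phi|_{\rm csy}>0\right\}.$$
It is positive exactly when $\thh^{k-1}(X;R)=0$. A $(k-1)$-face of $Y_A$ or $X_A$ lies in at most $|A|$ faces of dimension $k$, so their expansion is at most $|A|$. Put
$$\bias(A)=\max_{\rho}\Big\|\frac{1}{|A|}\sum_{a\in A}\rho(a)\Big\|_{\rm op},$$
where $\rho$ ranges over the nontrivial irreducible unitary representations of $G$.

The Fourier transform is well suited to complexes defined over groups. It was used in \cite{LMR} to compute the homology of sum complexes. In \cite{M11} it was used to describe the integral $k$-coboundaries of balanced complexes, and thereby to extend the theorem of Musiker and Reiner \cite{MR} on cyclotomic coefficients. It also controls the real Laplacian. The following result was first proved for sum complexes, by Beit-Aharon and Meshulam \cite{BM}.

\begin{theorem}[Meshulam \cite{M22}]\label{spec}
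The least eigenvalue of the reduced $(k-1)$-Laplacian of $Y_A$ is at least $(1-k\cdot\bias(A))|A|$.
\end{theorem}

Random sets of logarithmic size have small bias, so this extends the spectral form of the Alon--Roichman theorem \cite{AR} to dimension $k$. For $k\geq 2$, however, a spectral gap does not imply coboundary expansion \cite{GW}. Let $D(G)$ be the sum of the degrees of the irreducible representations of $G$. Thus $D(G)\leq n$, with equality for abelian groups.

\begin{conjecture}[Meshulam {\cite[Conjecture 8.1]{M22}}]\label{conj}
For every $k$ there are $C,\epsilon>0$ such that a random set $A$ of size $C\log D(G)$ in any finite group $G$ satisfies $h_{k-1}(Y_A;\F_2)\geq\epsilon$ with probability tending to $1$ as $n\to\infty$.
\end{conjecture}

For an abelian group $G$ and a field $\F$ let $r_\F(G)=\dim_\F(G\otimes_\Z\F)$. This is the $p$-rank of $G$ in characteristic $p$, and is $0$ in characteristic $0$. Our main result is the following.

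\begin{theorem}\label{main}
For all $k\geq 1$ and $r\geq 0$ there are $C,\epsilon>0$ with the following property. Let $G$ be an abelian group of order $n$, and let $A$ be a uniformly random subset of size $m\geq C\log n$. Then with probability at least $1-e^{-\epsilon m}$,
$$h_{k-1}(Y_A;\F)\geq\epsilon m\quad\text{and}\quad h_{k-1}(X_A;\F)\geq\epsilon m$$
simultaneously for all fields $\F$ with $r_\F(G)\leq r$.
\end{theorem}

In particular Conjecture \ref{conj} holds for all cyclic groups and all abelian groups of odd order, with expansion of the largest possible order. For cyclic groups every field is allowed, so the integral $(k-1)$-homology of both complexes vanishes as well. The order $\log n$ is necessary for the bound on $Y_A$ in every abelian group (see the Remarks in Section \ref{s:random}).

Coboundary expansion is known for complexes with independent faces \cite{LM,MW,DK}, for random Latin squares \cite{LuM} and for random Steiner systems \cite{LLR}. Those proofs use a union bound over cochains. Here there are $2^{\Theta(n^k)}$ binary cochains, while the complex is specified by only $O(\log^2 n)$ random bits. Bounded degree coboundary expanders are also known \cite{CL,OAI}, but these are specially constructed families. We derive Theorem \ref{main} from a deterministic counterpart of Theorem \ref{spec}.

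\begin{theorem}\label{crit}
For all $k\geq 1$, $r\geq 0$ and $0<\beta<1$ there are $\lambda,\epsilon>0$ with the following property. Let $G$ be abelian, let $r_\F(G)\leq r$, and suppose that $A\subset G$ satisfies
\begin{itemize}
\item[\rm(a)] $\bias(A)\leq\lambda$,
\item[\rm(b)] $\thh^{k-1}(Y_B;\F)=0$ for every $B\subset A$ with $|B|\geq(1-\beta)|A|$.
\end{itemize}
Then $h_{k-1}(Y_A;\F)\geq\epsilon|A|$ and $h_{k-1}(X_A;\F)\geq\epsilon|A|$.
\end{theorem}

Condition (b), for a suitable $\beta$, is necessary for the bound on $Y_A$, and it does not follow from (a). The next result shows that some restriction on $G$ is needed in Conjecture \ref{conj}. It also determines the order of magnitude of $|A|$ that suffices for all finite groups.

\begin{theorem}\label{general}
{\rm(i)} If $G=\Z_2^r$ and $|A|<\sum_{j\leq k}\binom rj$, then $h_{k-1}(Y_A;\F_2)=0$. Hence Conjecture \ref{conj} is false as stated for every $k\geq 2$.

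\noindent
{\rm(ii)} For every $k$ there is an $\epsilon>0$ with the following property. Let $G$ be any finite group, and let $A=S_1\cdots S_k$, where the $S_i$ are independent random subsets of size $\lceil 36\log D(G)\rceil$. With probability tending to $1$ as $n\to\infty$, we have $h_{k-1}(Y_A;R)\geq\epsilon|A|$ for every $R$.
\end{theorem}

The proof of Theorem \ref{crit} turns a nontrivial approximate cocycle into a nontrivial exact one, contrary to (b). Since translations commute, Cramer's rule gives short relations among the $k$-faces of $Y_A$, even when $A$ has no additive structure. We use these relations to correct errors. This is in the spirit of derandomized homomorphism testing \cite{BSVW,SW} and of the heavy face arguments of \cite{KKL,EK}. The new difficulty is that errors may concentrate on cosets of certain subgroups, where they cannot be corrected. We therefore multiply the cochain by minors of the determinant, which makes the errors correctable, and show by induction that this multiplication does not destroy the cochain.

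Section \ref{s:level} restates expansion as an inequality for $k$-coboundaries. Section \ref{s:poly} introduces the larger spaces needed for the induction, and Section \ref{s:det} contains the correction step. Theorems \ref{crit}, \ref{main} and \ref{general} are proved in Sections \ref{s:crit}, \ref{s:random} and \ref{s:general} respectively.

\section{$k$-Coboundaries and Level Sets}\label{s:level}

In this section $G$ and $R$ are arbitrary. For a subset $V$ of a finite set let $\|V\|$ denote its density, and for a function $f$ let $\|f\|=\|\spp f\|$. The \emph{level} $b$ of $G^q$ is the set $\{x:x_1\cdots x_q=b\}$. For $\Phi:G^q\to R$ let $\|\Phi\|_b$ be the density of $\spp\Phi$ within this level, and put $\|\Phi\|_A=\E_{a\in A}\|\Phi\|_a$. Thus $\|\Phi\|_G=\|\Phi\|$.

Let $\cb_k$ be the group of $k$-coboundaries of $Y$. It consists of the functions $\Phi=\sum_i\Phi_i$ on $G^{k+1}$ in which $\Phi_i$ does not depend on $x_i$. Since $\thh^{k-1}(Y;R)=0$, we have
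\begin{equation}\label{vanish}
\thh^{k-1}(Y_A;R)\cong\{\Phi\in\cb_k:\|\Phi\|_A=0\}.
\end{equation}
The next lemma is the usual random cone argument (cf. \cite{MW,Gromov,DK}).

\begin{lemma}\label{cube}
Let $\Phi\in\cb_k$.
\begin{itemize}
\item[\rm(i)] $\|\Phi\|_b\leq 2^{k+1}\|\Phi\|$ for every $b\in G$.
\item[\rm(ii)] If $\Phi\neq 0$, then $\|\Phi\|_b>0$ for at least $2^{-k-1}n$ elements $b$.
\item[\rm(iii)] $\Phi=d\psi$ for some $\psi$ with $|\psi|\leq 2^{k+1}n^k\|\Phi\|$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} Choose $z\in G^{k+1}$ uniformly, and let $\pi_i$ be the operator that substitutes $z_i$ for $x_i$. Then $\prod_i(1-\pi_i)\Phi=0$. So $\Phi(x)$ is a signed sum of the values $\Phi(x^I)$, $I\neq\emptyset$, where $x^I$ agrees with $z$ on $I$ and with $x$ elsewhere. If $x$ is uniform on a level, then each $x^I$ is uniform on $G^{k+1}$. This gives (i). If $x$ is a fixed point of $\spp\Phi$, then the level of each $x^I$ is uniform on $G$. This gives (ii). Finally
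\begin{equation}\label{tele}
1-\prod_i(1-\pi_i)=\sum_i\pi_i\prod_{j<i}(1-\pi_j).
\end{equation}
Apply this to $\Phi$. The $i$-th term does not depend on $x_i$, and its expected density is at most $2^{i-1}\|\Phi\|$. This gives (iii).\enp

Define
$$\gamma(A;R)=\min\{\|\Phi\|_A/\|\Phi\|:~0\neq\Phi\in\cb_k\}.$$

\begin{proposition}\label{reform}
We have $2^{-k-1}\gamma(A;R)|A|\leq h_{k-1}(Y_A;R)\leq\gamma(A;R)|A|$. If $G$ is abelian, then also $h_{k-1}(X_A;R)\geq\gamma(A;R)|A|/(k+1)$.
\end{proposition}

\noindent{\bf Proof:} Let $\Phi$ be the coboundary in $Y$ of $\phi\in C^{k-1}(Y_A;R)$. The coboundary of $\phi$ in $Y_A$ has $|A|n^k\|\Phi\|_A$ nonzero values. Moreover $|\phi|_{\rm csy}=\min\{|\psi|:d\psi=\Phi\}$. This minimum is at least $n^k\|\Phi\|$, and by Lemma \ref{cube}(iii) it is at most $2^{k+1}n^k\|\Phi\|$.

For a cochain $\phi$ of $X_A$, let $\Phi$ be its coboundary in the full simplex, viewed as an alternating function on $G^{k+1}$. Then $\Phi\in\cb_k$, and the coboundary in $X_A$ has $|A|n^k\|\Phi\|_A/(k+1)!$ nonzero values. Each cochain $\Phi(z,\cdot)$, $z\in G$, has coboundary $\Phi$. Averaging over $z$ gives $|\phi|_{\rm csy}\leq n^k\|\Phi\|/k!$.\enp

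\section{Polynomials on $G$}\label{s:poly}

In Sections \ref{s:poly}--\ref{s:crit} the group $G$ is abelian and $R=\F$ is a field with $r_\F(G)\leq r$. The letter $C$ denotes constants that depend only on $k$ and $r$.

Write $\tau_hf(x)=f(x+h)$, and for $\bc\in G^d$ let $\partial^{\bc}=\prod_{j=1}^d(1-\tau_{c_j})$. Let $P_d$ be the space of functions $G\to\F$ that are killed by $\partial^{\bc}$ for all $\bc\in G^d$. These are the polynomials of degree less than $d$, and $P_0=0$. If $I$ is the augmentation ideal of $\F[G]$, then $P_d$ is dual to $\F[G]/I^d$. Since $I/I^2\cong G\otimes\F$, we have $\dim I^j/I^{j+1}\leq r^j$, and therefore
\begin{equation}\label{dim}
\dim P_d=\dim\F[G]/I^d\leq(r+1)^{d-1}\qquad(d\geq 1).
\end{equation}
Fix a set $Z_d\subset G$ such that restriction from $P_d$ to $\F^{Z_d}$ is bijective. Every translate of $Z_d$ has the same property.

For $c\in G$ let $ce_i\in G^q$ have $c$ in position $i$ and zero elsewhere. We write $\partial_i^{\bc}$ for $\partial^{\bc}$ acting on the variable $x_i$. Let $\bd=(d_1,\ldots,d_q)$ be a vector of nonnegative integers, with sum $|\bd|$. Let $W(\bd)$ be the space of sums $\sum_i\Phi_i$ of functions on $G^q$, where $\Phi_i$ lies in $P_{d_i}$ as a function of $x_i$ whenever the other variables are fixed. This space is translation invariant, it increases with $\bd$, and it is killed by $\prod_i\partial_i^{\bc_i}$ for all $\bc_i\in G^{d_i}$. For $q=k+1$ we have $W(1,\ldots,1)=\cb_k$.

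Suppose that all $d_i$ are positive and that $\Phi\in W(\bd)$. Replace each $x_i$ by a sum of $d_i$ new variables. The resulting \emph{lift} of $\Phi$ has the same density as $\Phi$ on every level. It is killed by taking one difference in each variable, so by (\ref{tele}) it lies in $\cb_{|\bd|-1}$. Lemma \ref{cube}(i) now gives
\begin{equation}\label{sup}
\|\Phi\|_b\leq 2^{|\bd|}\|\Phi\|\qquad\text{for all }b\in G.
\end{equation}

\begin{lemma}\label{test}
Let $q,|\bd|\leq k+1$. For every $\Phi:G^q\to\F$ there is a $\Phi'\in W(\bd)$ such that
$$\|\Phi-\Phi'\|\leq C\,\E\Big\|\prod_i\partial_i^{\bc_i}\Phi\Big\|,$$
where the $\bc_i\in G^{d_i}$ are uniform and independent.
\end{lemma}

\noindent{\bf Proof:} First consider one variable, following the low degree test of \cite{AKKLR}. Let $g:G\to\F$, let $d\geq 1$, and put $\delta=\E_{\bc\in G^d}\|\partial^{\bc}g\|$. We claim that $\|g-p\|\leq C\delta$ for some $p\in P_d$. We may assume that $\delta<4^{-d-1}$.

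The identity $1-\tau_h=(1-\tau_{h+c})-\tau_h(1-\tau_c)$ shows that $\|\partial^{\mathbf h}g\|\leq 2^d\delta$ for every $\mathbf h\in G^d$. The operator $L_{\bc}=1-\partial^{\bc}$ is a signed sum of $2^d-1$ uniformly distributed translations. Hence $\Pr[L_{\bc}u(x)\neq 0]\leq 2^d\|u\|$ for every function $u$ and every $x$. Since
$$L_{\bc}g-L_{\bc'}g=L_{\bc}\partial^{\bc'}g-L_{\bc'}\partial^{\bc}g,$$
there is for each $x$ a value $p(x)$ with $\Pr[L_{\bc}g(x)\neq p(x)]\leq 2^{d+1}\delta$. It follows that $\|g-p\|\leq(1+2^{d+1})\delta$. For fixed $x$ and $\mathbf h$, the equalities $\partial^{\mathbf h}p(x)=L_{\bc}\partial^{\mathbf h}g(x)=0$ fail with probability at most $3\cdot4^d\delta<1$. So $p\in P_d$, which proves the claim.

For a uniform $z\in G$, let $\pi g\in P_d$ be the polynomial that agrees with $g$ on $Z_d+z$. It equals $p$ except with probability at most $|Z_d|\cdot\|g-p\|$. By (\ref{dim}), the random linear operator $\pi$ therefore satisfies
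$$\E\|(1-\pi)g\|\leq C\,\E\|\partial^{\bc}g\|.$$
This also holds for $d=0$, with $\pi=0$. Now take independent operators $\pi_i$ of this kind in the variables $x_i$, and put $\Phi'=\Phi-\prod_i(1-\pi_i)\Phi$. By (\ref{tele}), $\Phi'\in W(\bd)$. Operators in different variables commute, so the last inequality can be applied to one variable at a time.\enp

\section{Determinants and Error Correction}\label{s:det}

Fix $q\geq 2$ and a vector $\bd$ of $q$ positive integers with $|\bd|\leq k+1$. Let $s(x)=x_1+\cdots+x_q$ and $\Gamma=\{x\in G^q:s(x)=0\}$. The commutative ring $\F[\Gamma]$ acts by translations on functions on $\Gamma$ and on $G^q$. Put $T_i^b=\tau_{b(e_1-e_i)}$.

Let $(p_\kappa)_{\kappa\in J_i}$ be an ordered basis of $P_{d_i}$ adapted to the filtration $P_1\subset P_2\subset\cdots$. Translations act on this basis by unitriangular matrices. Let $J$ be the disjoint union of the $J_i$, and write $i(\kappa)=i$ for $\kappa\in J_i$. By (\ref{dim}), $|J|\leq C$. For $f:\Gamma\to\F^J$ define
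$$\Phi^f(x)=\sum_{\kappa\in J}p_\kappa(s(x))\,f_\kappa\big(x-s(x)e_{i(\kappa)}\big).$$
The point $x-s(x)e_i\in\Gamma$ records exactly the coordinates of $x$ other than $x_i$, and $P_{d_i}$ is translation invariant. So $f\mapsto\Phi^f$ is an $\F[\Gamma]$-linear map onto $W(\bd)$. The restriction of $\Phi^f$ to the level $b$ is given by
\begin{equation}\label{row}
\Phi^f(y+be_1)=(M_bf)(y)\quad(y\in\Gamma),\qquad M_b=\big(p_\kappa(b)\,T_{i(\kappa)}^b\big)_{\kappa\in J}.
\end{equation}
Here $M_b$ is a row vector over $\F[\Gamma]$.

For $S\subset[q]$ let $J_S=\bigcup_{i\in S}J_i$, and for $\omega=(a_\rho)_{\rho\in J}\in G^J$ let
$$\Delta_S(\omega)=\det\Big(p_\kappa(a_\rho)\,T_{i(\kappa)}^{a_\rho}\,T_{i(\rho)}^{-a_\rho}\Big)_{\rho,\kappa\in J_S},\qquad\Delta(\omega)=\Delta_{[q]}(\omega).$$
The term of $\Delta(\omega)$ indexed by a permutation $\sigma$ of $J$ is a scalar multiple of the translation by
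\begin{equation}\label{shift}
t_\sigma(\omega)=\sum_{\rho\in J}a_\rho\,(e_{i(\rho)}-e_{i(\sigma\rho)}).
\end{equation}

List the partitions of $[q]$ as $\Pi_0,\ldots,\Pi_\ell$, so that the number of blocks is nondecreasing. Let $\Gamma_\nu$ be the subgroup generated by all $c(e_i-e_j)$ with $c\in G$ and $i,j$ in the same block of $\Pi_\nu$. Thus $\Gamma_0=\Gamma$ and $\Gamma_\ell=0$. The element
$$\Delta_\nu(\omega)=\prod_{S\in\Pi_\nu}\Delta_S(\omega)\in\F[\Gamma_\nu]$$
is the sum of those terms of $\Delta(\omega)$ for which $\sigma$ preserves every $J_S$, $S\in\Pi_\nu$. Given $A\subset G$, choose $\omega_1,\ldots,\omega_\ell\in A^J$ uniformly and independently, and put
\begin{equation}\label{Q}
Q=\prod_{\nu=1}^\ell\Delta_\nu(\omega_\nu).
\end{equation}
Note that $Q$ is a product of independent minors $\Delta_S$ with $S\neq[q]$. The next proposition says that a small change of $Q\Phi$ removes almost all of its support on most levels in $A$.

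\begin{proposition}\label{correct}
There is a constant $C_0=C_0(k,r)\geq 1$ with the following property. Let $0<\eta<1$ and $\lambda(\eta)=\eta^{2\lceil1/\eta\rceil}$, and suppose that $\bias(A)\leq\lambda(\eta)$. Let $\Phi\in W(\bd)$ and $\delta=\|\Phi\|_A$. Then there are a set $A'\subset A$ with $|A\setminus A'|\leq\delta|A|/\lambda(\eta)$ and a function $\Psi=\Psi(\omega_1,\ldots,\omega_\ell)\in W(\bd)$ such that
$$\E\|\Psi\|\leq C_0\delta\qquad\text{and}\qquad\E\sum_{a\in A'}\|Q\Phi-\Psi\|_a\leq C_0\eta\delta|A|.$$
\end{proposition}

\noindent{\bf Proof:} Write $\Phi=\Phi^f$. Let $a\in A$ and $\omega\in A^J$ be uniform and independent, and put
$$v_a=M_af,\qquad g_\omega=\Delta(\omega)f.$$
Then $\E\|v_a\|=\delta$. By Cramer's rule each coordinate of $g_\omega$ is a linear combination of at most $C$ translates of the functions $v_{a_\rho}$. Hence $\E\|g_\omega\|\leq C\delta$. Commutativity gives
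\begin{equation}\label{syz}
\Delta(\omega)v_a=M_ag_\omega.
\end{equation}

For a function $h$ on $\Gamma$ let $\den_\nu(h,y)$ be the density of $\spp h$ in the coset $y+\Gamma_\nu$. Put $w_\nu(y)=\E_\omega\den_\nu(g_\omega,y)$. This function is $\Gamma_\nu$-invariant, and its mean is at most $C\delta$. The intervals $(\eta^{2j+2},\eta^{2j})$, $0\leq j<\lceil1/\eta\rceil$, are disjoint. So one of them, say $\mathcal I=(\eta^2\theta,\theta)$, satisfies
\begin{equation}\label{gap}
\begin{split}
\sum_{\nu=0}^\ell\Big(&\E_a\|\{y\in\spp v_a:\den_\nu(v_a,y)\in\mathcal I\}\|\\
&+\E_\omega\|\{y\in\spp g_\omega:\den_\nu(g_\omega,y)\in\mathcal I\}\|
+\E_y\,w_\nu(y)1_{w_\nu(y)\in\mathcal I}\Big)\leq C\eta\delta.
\end{split}
\end{equation}
Note that $\eta^2\theta\geq\lambda(\eta)$.

Let $h$ be one of the functions $v_a$ or $g_\omega$. Call $y\in\spp h$ \emph{exceptional} if $\den_\nu(h,y)\in\mathcal I$ for some $\nu$. The \emph{type} of any other $y\in\spp h$ is the least $\nu$ with $\den_\nu(h,y)\geq\theta$. It exists because $\den_\ell(h,y)=1$. Write $h=h^*+\sum_\nu h^\nu$, where $h^*$ is the restriction of $h$ to the exceptional points and $h^\nu$ is its restriction to the points of type $\nu$. By (\ref{gap}), $\E\|v_a^*\|+\E\|g_\omega^*\|\leq C\eta\delta$.

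The function $h^\nu$ is supported on the $\Gamma_\nu$-invariant set $E_\nu(h)=\{y:\den_\nu(h,y)\geq\theta\}$, and $\|E_\nu(h)\|\leq\|h\|/\theta$. Furthermore
\begin{equation}\label{thin}
\den_\mu(h^\nu,y)\leq\eta^2\theta\qquad\text{for all }\mu<\nu\text{ and all }y\in\Gamma.
\end{equation}
Indeed, if a coset of $\Gamma_\mu$ contains a point of type $\nu$, then the density of $\spp h$ in this coset is less than $\theta$ and does not lie in $\mathcal I$.

We now prove two estimates. The first says that (\ref{syz}) nearly holds for each type separately.

\medskip\noindent
(i) \emph{For every $\nu$, the function $z^\nu=\Delta(\omega)v_a^\nu-M_ag_\omega^\nu$ satisfies $\E\|z^\nu\|\leq C\eta\delta$.}

\medskip\noindent
{\bf Proof:} Define $z^*$ in the same way. Then $\E\|z^*\|\leq C\eta\delta$, and $z^*+\sum_\mu z^\mu=0$ by (\ref{syz}). The function $z^\nu$ is supported on a union $V$ of at most $C$ translates of $E_\nu(v_a)$ and $E_\nu(g_\omega)$. This set is $\Gamma_\nu$-invariant, and $\E\|V\|\leq C\delta/\theta$. For $\mu>\nu$, (\ref{thin}) shows that $\spp z^\mu$ has density at most $C\eta^2\theta$ in every coset of $\Gamma_\nu$. Restricting the equation $z^*+\sum_\mu z^\mu=0$ to $V$, we get
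$$\|z^\nu\|\leq\|z^*\|+\sum_{\mu<\nu}\|z^\mu\|+C\eta^2\theta\|V\|.$$
Take expectations and use induction on $\nu$.

\medskip\noindent
(ii) \emph{Let $\nu\geq 1$, let $U=\{y:w_\nu(y)\geq\theta\}$, and put $u_\omega^\nu=1_Ug_\omega^\nu$. Then}
$$\E\|\Delta_\nu(\omega)v_a^\nu-M_au_\omega^\nu\|\leq C\eta\delta.$$

\noindent
{\bf Proof:} We have $\|U\|\leq C\delta/\theta$. Let
$$V_a=E_\nu(v_a)\cup\bigcup_{i=1}^q\big(U-a(e_1-e_i)\big).$$
This set is $\Gamma_\nu$-invariant, it does not depend on $\omega$, and $\E\|V_a\|\leq C\delta/\theta$. It contains the supports of $\Delta_\nu(\omega)v_a^\nu$ and $M_au_\omega^\nu$. Therefore
\begin{equation}\label{three}
\Delta_\nu(\omega)v_a^\nu-M_au_\omega^\nu
=1_{V_a}z^\nu+1_{V_a}M_a(1_{\Gamma\setminus U}\,g_\omega^\nu)-1_{V_a}\big(\Delta(\omega)-\Delta_\nu(\omega)\big)v_a^\nu.
\end{equation}
The first term on the right is bounded by (i).

For the second term, fix $a$ and let $V'$ be any translate of $V_a$. The set $V'\setminus U$ is $\Gamma_\nu$-invariant, so by (\ref{gap})
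$$\E_\omega\|(V'\setminus U)\cap\spp g_\omega\|=\E_y\,w_\nu(y)1_{V'\setminus U}(y)\leq C\eta\delta+\eta^2\theta\|V_a\|.$$
Summing over the $q$ translations in $M_a$ and averaging over $a$ gives the bound $C\eta\delta$.

For the third term, fix $a$ and a permutation $\sigma$ that occurs in $\Delta-\Delta_\nu$. Let $\Pi_\mu$ be obtained from $\Pi_\nu$ by merging the blocks of $i(\rho)$ and $i(\sigma\rho)$ for all $\rho\in J$. It has fewer blocks than $\Pi_\nu$, so $\mu<\nu$. Put $F=\spp v_a^\nu\subset V_a$. Using complex characters $\xi$ of $\Gamma$ and the normalization $\widehat h(\xi)=\E_y\,h(y)\overline{\xi(y)}$, we have
$$\E_\omega\E_y\,1_{V_a}(y)1_F(y+t_\sigma(\omega))=\sum_\xi\overline{\widehat{1_{V_a}}(\xi)}\;\widehat{1_F}(\xi)\;\E_\omega\,\xi(t_\sigma(\omega)).$$
Only characters that are trivial on $\Gamma_\nu$ contribute. Those that are trivial on $\Gamma_\mu$ contribute $\E_y\,1_{V_a}(y)\den_\mu(v_a^\nu,y)$, which is at most $\eta^2\theta\|V_a\|$ by (\ref{thin}). For each remaining $\xi$ there is a $\rho$ such that $c\mapsto\xi(c(e_{i(\rho)}-e_{i(\sigma\rho)}))$ is a nontrivial character of $G$. The $a_\rho$ are independent, so (\ref{shift}) gives
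$$|\E_\omega\,\xi(t_\sigma(\omega))|\leq\bias(A)\leq\eta^2\theta.$$
By Cauchy--Schwarz and Parseval, these characters contribute at most $\eta^2\theta(\|V_a\|\cdot\|F\|)^{1/2}\leq\eta^2\theta\|V_a\|$. Summing over $\sigma$ and averaging over $a$, we see that the third term of (\ref{three}) has expected density at most $C\eta^2\delta$. This proves (ii).

\medskip
To finish, let $A'=\{a\in A:\|v_a\|<\theta\}$. Then $|A\setminus A'|\leq\delta|A|/\theta\leq\delta|A|/\lambda(\eta)$, and $v_a^0=0$ for $a\in A'$. Let $Q_\nu$ be the product (\ref{Q}) with its $\nu$-th factor omitted, and put
$$u=\sum_{\nu=1}^\ell Q_\nu u_{\omega_\nu}^\nu,\qquad\Psi=\Phi^u.$$
Since $\|u_\omega^\nu\|\leq\|g_\omega\|$, we have $\E\|\Psi\|\leq C\delta$. By (\ref{row}), the restriction of $Q\Phi-\Psi$ to a level $a\in A'$ is
$$Qv_a-M_au=Qv_a^*+\sum_{\nu=1}^\ell Q_\nu\big(\Delta_\nu(\omega_\nu)v_a^\nu-M_au_{\omega_\nu}^\nu\big).$$
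Each of $Q$ and $Q_\nu$ is a combination of at most $C$ translations, so the required bound follows from (ii) and (\ref{gap}).\enp

\section{The Expansion Criterion}\label{s:crit}

Call $A$ \emph{$(\lambda,\beta)$-good} if it satisfies conditions (a) and (b) of Theorem \ref{crit}. By Proposition \ref{reform}, Theorem \ref{crit} follows from the case $\bd=(1,\ldots,1)$ of the next result.

\begin{proposition}\label{ind}
For $1\leq q\leq k+1$ and $0<\beta<1$ there are $\lambda,K>0$, depending only on $k,r,q,\beta$, with the following property. If $A$ is $(\lambda,\beta)$-good, and $\bd$ has exactly $q$ nonzero entries and satisfies $|\bd|\leq k+1$, then
$$\|\Phi\|\leq K\|\Phi\|_A\qquad\text{for all }\Phi\in W(\bd).$$
\end{proposition}

\noindent{\bf Proof:} It is enough to treat vectors $\bd$ without zero entries. In the general case, fix the variables with $d_i=0$, translate one of the other variables by their sum, and average. Next note the following consequence of (b):
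\begin{equation}\label{exact}
\Phi\in W(\bd),\quad B\subset A,\quad|B|\geq(1-\beta)|A|,\quad\|\Phi\|_B=0\quad\Longrightarrow\quad\Phi=0.
\end{equation}
To see this, increase $d_1$ until $|\bd|=k+1$, and apply (\ref{vanish}) to the lift of $\Phi$.

We use induction on $q$. For $q=1$ each level is a single point. By (\ref{exact}) every nonzero $\Phi$ has $\|\Phi\|_A>\beta$, so we may take $K=1/\beta$.

Let $q\geq 2$. Choose $\lambda_1$ so that the proposition holds for $(\lambda_1,\beta/2)$-good sets and all smaller values of $q$. In (i) and (ii) below, $A$ is any such set and $\Phi$ is any element of $W(\bd)$. The letter $K'$ denotes constants that depend only on $k,r,\beta$. Put $D_{ij}^c=1-\tau_{c(e_i-e_j)}$.

\medskip\noindent
(i) \emph{For $i\neq j$ we have $\|\Phi\|\leq K'\big(\|\Phi\|_A+\E_{c\in G}\|D_{ij}^c\Phi\|\big)$.}

\medskip\noindent
{\bf Proof:} Obtain $\bd'$ from $\bd$ by replacing $(d_i,d_j)$ with $(d_i+d_j,0)$. The operator $\prod_l\partial_l^{\bc_l}$, $\bc_l\in G^{d_l}$, kills $\Phi$, and $\partial_i^c-\partial_j^c=\tau_{ce_j}D_{ij}^c$. Replace the $d_j$ factors $\partial_j^c$ by $\partial_i^c$, one at a time. Each replacement changes the result on a set of expected density at most $C\,\E\|D_{ij}^c\Phi\|$. So Lemma \ref{test} gives a $\Phi'\in W(\bd')$ with
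$$\|\Phi-\Phi'\|\leq C\,\E\|D_{ij}^c\Phi\|.$$
Since $\Phi-\Phi'\in W(\bd+\bd')$, (\ref{sup}) gives $\|\Phi-\Phi'\|_A\leq C\|\Phi-\Phi'\|$. The induction hypothesis gives $\|\Phi'\|\leq K'\|\Phi'\|_A$. These three inequalities imply (i).

\medskip\noindent
(ii) \emph{For $\emptyset\neq S\subsetneq[q]$ we have $\|\Phi\|\leq K'\big(\|\Phi\|_A+\E_{\omega\in A^J}\|\Delta_S(\omega)\Phi\|\big)$.}

\medskip\noindent
{\bf Proof:} Let $M_b^S$ be the restriction of the row $M_b$ to the columns $J_S$. Up to a translation, $\Delta_S(\omega)$ is the determinant with rows $M_{a_\rho}^S$, $\rho\in J_S$. Apply this determinant to a function $u:\Gamma\to\F$, and fix all the $a_\rho$ except one, which we call $b$. Expanding along that row gives $M_bf$, where $f$ does not depend on $b$ and $f_\kappa=0$ for $\kappa\notin J_S$. The induction hypothesis applies to $\Phi^f$, because $|S|<q$. Together with (\ref{sup}) it yields $\|M_bf\|\leq K'\,\E_{a\in A}\|M_af\|$ for every $b\in G$. Do this for each row in turn, and then average over the restrictions $u$ of $\Phi$ to the levels. We obtain
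\begin{equation}\label{allminors}
\|\Delta_S(\omega')\Phi\|\leq K'\,\E_{\omega\in A^J}\|\Delta_S(\omega)\Phi\|\qquad\text{for every }\omega'\in G^J.
\end{equation}

We next express a product of operators $D_{ji}^c$ through these determinants. On functions $b\mapsto N_b$ with values in $\F[\Gamma]^{J_S}$ define the commuting operators
$$(\nabla_j^cN)_b=N_b-T_j^{-c}N_{b+c}.$$
Fix $i\in S$ and $\rho\in J_i$. For every $j\in S\setminus\{i\}$ apply $d_j$ operators $\nabla_j^c$ to $M^S$, each with a new uniform $c\in G$. Call the result $N$.

The columns of $N$ in $J_j$ vanish for $j\neq i$, since $\nabla_j^c$ sends $p(b)T_j^b$ to $(\partial^cp)(b)T_j^b$. On the columns in $J_i$, the operator $\nabla_j^c$ sends $p(b)T_i^b$ to $\big(p(b)-T_i^cT_j^{-c}p(b+c)\big)T_i^b$. Here $1-T_i^cT_j^{-c}=D_{ji}^c$, and translations are unitriangular in the basis $(p_\kappa)$. So the restriction of $N_b$ to $J_i$ equals
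$$T_i^b\,(p_\kappa(b))_{\kappa\in J_i}\cdot B_\rho,$$
where $B_\rho$ is an upper triangular matrix over $\F[\Gamma]$ that does not depend on $b$. Each diagonal entry of $B_\rho$ is the product of the operators $D_{ji}^c$ that were used.

Choose scalars $\alpha_z$, $z\in Z_{d_i}$, so that for $\kappa\in J_i$ the sum $\sum_z\alpha_zp_\kappa(z)$ is $1$ if $\kappa=\rho$ and $0$ otherwise. Then $\sum_z\alpha_zT_i^{-z}N_z$ is row $\rho$ of $B_\rho$, padded with zeros. It is a combination of at most $C$ rows $M_b^S$, with coefficients that are scalar multiples of translations.

Carry this out independently for all $\rho\in J_S$. The resulting rows form a triangular matrix. Its determinant $\mathcal D$ is a product of at most $C$ operators $D_{ji}^c$, with independent uniform increments $c$. (If $|S|=1$ the product is empty.) By multilinearity of the determinant and (\ref{allminors}),
$$\|\mathcal D\Phi\|\leq K'\,\E_{\omega\in A^J}\|\Delta_S(\omega)\Phi\|.$$
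Each $D_{ji}^c$ preserves $W(\bd)$ and at most doubles $\|\cdot\|_A$. Repeated use of (i) therefore gives $\|\Phi\|\leq K'(\|\Phi\|_A+\E\|\mathcal D\Phi\|)$, and (ii) follows.

\medskip
Each $\Delta_S(\omega)$ preserves $W(\bd)$ and multiplies $\|\cdot\|_A$ by at most $C$. Applying (ii) to the independent factors of $Q$ in turn, we find a constant $K_1=K_1(k,r,\beta)\geq 1$ such that
\begin{equation}\label{inj}
\|\Phi\|\leq K_1\big(\|\Phi\|_A+\E\|Q\Phi\|\big)
\end{equation}
for every $(\lambda_1,\beta/2)$-good set $A$ and every $\Phi\in W(\bd)$. Now put
$$\eta=\frac1{8C_0K_1},\qquad\lambda_2=\min\{\lambda_1,\lambda(\eta)\},\qquad\lambda=\frac{\lambda_2}4,$$
$$\alpha=\min\Big\{\frac\beta2,\lambda\Big\},\qquad\gamma_0=\min\Big\{\frac{\alpha\lambda_2}2,\frac1{2K_1(1+C_0)}\Big\}.$$
Let $A$ be $(\lambda,\beta)$-good. A subset of $A$ of size at least $(1-\alpha)|A|$ has bias at most $(\lambda+\alpha)/(1-\alpha)\leq\lambda_2$. Since $(1-\alpha)(1-\beta/2)\geq1-\beta$, every such subset is $(\lambda_2,\beta/2)$-good.

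We claim that $K=1/\gamma_0$ works. Otherwise there is a nonzero $\Phi_0\in W(\bd)$ with $\|\Phi_0\|_A\leq\gamma_0\|\Phi_0\|$. Put $\gamma_t=2^{-t}\gamma_0$. We construct sets $A=A_0\supset A_1\supset\cdots$ and nonzero functions $\Phi_t\in W(\bd)$ such that
$$\|\Phi_t\|_{A_t}\leq\gamma_t\|\Phi_t\|\qquad\text{and}\qquad|A_t\setminus A_{t+1}|\leq\gamma_t|A_t|/\lambda_2.$$
The second condition ensures that $|A_t|\geq(1-\alpha)|A|$ at every stage.

Given $A_t$ and $\Phi_t$, apply Proposition \ref{correct} to them, with $\delta=\|\Phi_t\|_{A_t}\leq\gamma_t\|\Phi_t\|\leq\gamma_t$. Let $A_{t+1}=A'$. This set has the required size, and in particular $|A_{t+1}|\geq|A_t|/2$. Let $\Phi'=Q\Phi_t-\Psi$. By (\ref{inj}) for the set $A_t$,
$$\E\|\Phi'\|\geq\frac{\|\Phi_t\|}{K_1}-(1+C_0)\delta\geq\frac{\|\Phi_t\|}{2K_1}>0.$$
On the other hand
$$\E\|\Phi'\|_{A_{t+1}}\leq2C_0\eta\gamma_t\|\Phi_t\|\leq4C_0K_1\eta\gamma_t\,\E\|\Phi'\|=\gamma_{t+1}\,\E\|\Phi'\|.$$
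So in some outcome $\Phi'\neq0$ and $\|\Phi'\|_{A_{t+1}}\leq\gamma_{t+1}\|\Phi'\|$. Take this $\Phi'$ as $\Phi_{t+1}$.

A nonzero value of $\|\Phi_t\|_{A_t}$ is at least $n^{-q}$. Hence $\|\Phi_t\|_{A_t}=0$ for large $t$, which contradicts (\ref{exact}).\enp

\section{The Homology of a Random $Y_A$}\label{s:random}

It remains to check condition (b) for random sets. Because this condition concerns exact cocycles, it can be tested one character at a time, as in \cite{LMR,M11}. To treat all characteristics together we use two rounds of sampling, following Hoffman, Kahle and Paquette \cite{HKP}.

\begin{proposition}\label{hom}
There are $C_1,c>0$, depending only on $k$, with the following property. Let $G$ be abelian, and let $B$ be a random subset of size $m\geq C_1(\log n+(r+1)^k)$. Then with probability at least $1-e^{-cm}$, we have $\thh^{k-1}(Y_B;\F)=0$ for all fields $\F$ with $r_\F(G)\leq r$.
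\end{proposition}

\noindent{\bf Proof:} Vanishing depends only on the characteristic. Fix an algebraically closed field $\F$ with $r_\F(G)\leq r$, and let $\Gamma\subset G^{k+1}$ be the subgroup of vectors with sum zero. The space on the right of (\ref{vanish}) is $\Gamma$-invariant. If it is nonzero, it therefore contains a nonzero element of one of the at most $n^k$ spaces
$$\cb_\xi=\{\Phi\in\cb_k:\tau_h\Phi=\xi(h)\Phi\text{ for all }h\in\Gamma\},\qquad\xi\in{\rm Hom}(\Gamma,\F^*).$$

A function $\Phi\in\cb_\xi$ is determined by $\varphi(b)=\Phi(be_1)$. The operator $\partial_i^c$ acts on $\varphi$ as $1-\chi_i(c)\tau_c$, where $\chi_i(c)=\xi(c(e_i-e_1))$. For fixed $i$ these elements generate a maximal ideal $I_i$ of $\F[G]$, which is the image of the augmentation ideal under an automorphism. The function $\varphi$ is killed by $I_1\cdots I_{k+1}$. By the Chinese remainder theorem and (\ref{dim}),
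$$\dim\cb_\xi\leq\dim\F[G]/(I_1\cdots I_{k+1})\leq N:=(k+1)(r+1)^k.$$

Reveal the elements of $B$ in random order, and consider the subspace of $\cb_\xi$ that vanishes on the levels revealed so far. By Lemma \ref{cube}(ii), as long as this subspace is nonzero, the next element lowers its dimension with probability at least $2^{-k-1}$. Let $m'=\lfloor m/2\rfloor$. For large $C_1$ we have $m'\geq2^{k+2}N$. By Chernoff's bound, whatever has already been revealed, $m'$ further elements kill the cohomology over $\F$ except with probability at most $n^k\exp(-2^{-k-4}m')$.

Apply this first in characteristic $0$ to the set $B_1$ of the first $m'$ elements. If it succeeds, the coboundary matrix $d_{k-1}$ of $Y_{B_1}$ has rational rank $\dim\cb_k$, a number that does not depend on the field. Each row has $k+1$ nonzero entries, all equal to $\pm1$. By Hadamard's inequality a nonzero minor of that order has absolute value at most $(k+1)^{(k+1)n^k/2}$. The cohomology of $Y_{B_1}$ can be nonzero in characteristic $p$ only if $p$ divides this minor, which leaves $O_k(n^k)$ primes. Apply the same estimate to the next $m'$ elements, for each of these primes with $r_{\F_p}(G)\leq r$. The total probability of failure is $O_k(n^{2k})\exp(-2^{-k-4}m')$, which is at most $e^{-cm}$ for suitable $c$ and $C_1$.\enp

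\noindent{\bf Proof of Theorem \ref{main}:} Let $c$ be as in Proposition \ref{hom}. Choose $\beta=\beta(k)\leq1/2$ so that $\binom m{\lfloor\beta m\rfloor}\leq e^{cm/4}$ for all $m$, and let $\lambda$ be given by Theorem \ref{crit}. Order $A$ at random. Any fixed set of $m-\lfloor\beta m\rfloor$ positions carries a uniformly random subset of $G$ of size at least $m/2$. So if $C$ is large, then (b) holds for all fields with $r_\F(G)\leq r$, except with probability at most $e^{cm/4}e^{-cm/2}$.

Apply Hoeffding's inequality for sampling without replacement \cite{Hoeffding} to the real and imaginary parts of each nontrivial character. This shows that (a) fails with probability at most $4n\exp(-\lambda^2m/4)$. For large $C$ and small $\epsilon$ the two probabilities add up to at most $e^{-\epsilon m}$. Theorem \ref{crit} completes the proof.\enp

\noindent{\bf Remarks:} 1. Let $f$ be the indicator function of a subset of $G$. Then $\Phi=f(x_1)-f(-x_2-\cdots-x_{k+1})$ lies in $\cb_k$, and $\|\Phi\|_A=\Pr_{x\in G,a\in A}[f(x)\neq f(x-a)]$. So by Proposition \ref{reform}, the bound $h_{k-1}(Y_A;\F)\geq\epsilon|A|$ makes the Cayley graph of $A$ an edge expander. In an abelian group this forces $|A|=\Omega_\epsilon(\log n)$ \cite{AR}.

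\smallskip\noindent
2. If $h_{k-1}(Y_A;\F)\geq\epsilon|A|$, then (b) holds for every $\beta<2^{-k-1}\epsilon$. Indeed, if $\Phi\in\cb_k$ vanishes on the levels in $B$, then $\epsilon\|\Phi\|\leq\|\Phi\|_A\leq2^{k+1}\beta\|\Phi\|$ by Lemma \ref{cube}(i).

\smallskip\noindent
3. Condition (a) does not imply (b), even for groups of odd order. Let $k=2$, $\F=\F_{2^t}$, $G=\F^*\times\F^*$ and $A=\{(u,v)\in G:u+v=1\}$. The Fourier coefficients of $A$ are Jacobi sums, so $\bias(A)=O(2^{-t/2})$. Writing $x_i=(u_i,v_i)$, the function $(u_1u_2u_3+v_1v_2v_3-1)/(u_1v_2)$ is a nonzero element of $\cb_2$ that vanishes on all levels in $A$.

\section{General Groups}\label{s:general}

\noindent{\bf Proof of Theorem \ref{general}:} (i) The polynomial functions of degree at most $k$ on $\F_2^r$ form a space of dimension $\sum_{j\leq k}\binom rj$. So a nonzero such function $p$ vanishes on $A$. Every monomial of $\Phi=p(x_1+\cdots+x_{k+1})$ omits one of the vectors $x_i$. Hence $0\neq\Phi\in\cb_k$, and $\thh^{k-1}(Y_A;\F_2)\neq0$ by (\ref{vanish}). Low degree polynomials give a similar obstruction for Szemer\'edi's theorem with random differences \cite{Altman,AT}.

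\smallskip
(ii) The argument is modelled on Viola's theorem on sums of small bias generators \cite{Viola}. Suppose that $\bias(S_j)\leq1/2$ for all $j$. Let $\mu_j$ be the distribution of $s_1\cdots s_j$, where the $s_i\in S_i$ are uniform and independent, and put $\|\Phi\|_{\mu_j}=\E_{b\sim\mu_j}\|\Phi\|_b$. We show by induction on $j$ that
\begin{equation}\label{prod}
\|\Phi\|\leq K_j\|\Phi\|_{\mu_j}\quad\text{for all }\Phi\in\cb_j,\qquad\text{where }K_0=1,~K_j=1+3\cdot2^jK_{j-1}.
\end{equation}
The case $j=0$ holds because $\cb_0$ consists of constants.

For $j\geq1$ write $\Phi=\Phi(x,y)$ with $x\in G^j$ and $y\in G$. The function $\Phi_{y,y'}(x)=\Phi(x,y)-\Phi(x,y')$ lies in $\cb_{j-1}$. Fix $y\in G$ and $s,s'\in S_j$. The induction hypothesis, after a right translation of $x_j$, gives
$$\|\Phi_{ys,ys'}\|\leq K_{j-1}\Pr[\Phi(x,ys)\neq\Phi(x,ys')],$$
where $b\sim\mu_{j-1}$ and $x$ is uniform subject to $x_1\cdots x_jy=b$. If $y$ is also uniform, then $(x,ys)$ is uniform on the level $bs$. Averaging over $y,s,s'$ therefore gives
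$$\E\|\Phi_{ys,ys'}\|\leq2K_{j-1}\|\Phi\|_{\mu_j}.$$
The bound on $\bias(S_j)$ implies that $\E|f(ys)-f(ys')|^2\geq\frac34\,\E|f(y)-f(y')|^2$ for every real function $f$ on $G$, where $y$ and $y'$ are uniform and independent. Sum this over the indicator functions of the fibers of $\Phi(x,\cdot)$, and average over $x$. It follows that
$$\E_{y,y'}\|\Phi_{y,y'}\|\leq3K_{j-1}\|\Phi\|_{\mu_j}.$$
Finally let $(x,y')$ be uniform on a level $b\sim\mu_j$, and let $y$ be uniform and independent. Then each of the pairs $(x,y)$ and $(y,y')$ is uniform. Given $y,y',b$, the point $x$ is uniform on a level of $G^j$. By Lemma \ref{cube}(i),
$$\|\Phi\|=\Pr[\Phi(x,y)\neq0]\leq\|\Phi\|_{\mu_j}+2^j\,\E_{y,y'}\|\Phi_{y,y'}\|.$$
This proves (\ref{prod}).

By the Alon--Roichman theorem in the form of \cite[Section 6]{M22}, for large $n$ a random set of size $m=\lceil36\log D(G)\rceil$ has bias at most $1/2$ with probability at least $1-6/n$. The $m^k$ products $s_1\cdots s_k$ are distinct except with probability at most $m^{2k}/(n-m+1)$. When all these events occur, $\mu_k$ is uniform on $A$, and so $\gamma(A;R)\geq1/K_k$ for every $R$. Now apply Proposition \ref{reform}.\enp

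\noindent{\bf Remark:} The sets in Theorem \ref{general}(ii) are product sets. We do not know whether a uniformly random set of size $C(\log n)^k$ suffices in every finite group. The proof of Theorem \ref{main} needs commutativity to form the determinants, and it needs the bound on $r_\F(G)$ to control their size.

\begin{thebibliography}{99}

\bibitem{AKKLR} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron, Testing Reed--Muller codes, {\it IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{AR} N. Alon and Y. Roichman, Random Cayley graphs and expanders, {\it Random Structures Algorithms} 5 (1994).

\bibitem{Altman} D. Altman, On Szemer\'edi's theorem with differences from a random set, arXiv:1905.05045.

\bibitem{AT} D. Altman and N. Tung, Randomly piercing algebraic sets, arXiv:2606.19677.

\bibitem{BM} O. Beit-Aharon and R. Meshulam, Spectral expansion of random sum complexes, arXiv:1801.06466.

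\bibitem{BSVW} E. Ben-Sasson, M. Sudan, S. Vadhan and A. Wigderson, Randomness-efficient low degree tests and short PCPs via epsilon-biased sets, {\it Proc. STOC} 2003.

\bibitem{CL} M. Chapman and A. Lubotzky, Stability of homomorphisms, coverings and cocycles II: examples, applications and open problems, arXiv:2311.06706.

\bibitem{DK} D. Dotterrer and M. Kahle, Coboundary expanders, arXiv:1012.5316.

\bibitem{EK} S. Evra and T. Kaufman, Bounded degree cosystolic expanders of every dimension, {\it Proc. STOC} 2016.

\bibitem{Gromov} M. Gromov, Singularities, expanders and topology of maps. Part 2, {\it Geom. Funct. Anal.} 20 (2010).

\bibitem{GW} A. Gundert and U. Wagner, On eigenvalues of random complexes, arXiv:1411.4906.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\it J. Amer. Statist. Assoc.} 58 (1963).

\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, The threshold for integer homology in random $d$-complexes, {\it Discrete Comput. Geom.} 57 (2017).

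\bibitem{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky, Ramanujan complexes and bounded degree topological expanders, arXiv:1408.6351.

\bibitem{LM} N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, {\it Combinatorica} 26 (2006).

\bibitem{LMR} N. Linial, R. Meshulam and M. Rosenthal, Sum complexes -- a new family of hypertrees, {\it Discrete Comput. Geom.} 44 (2010).

\bibitem{LLR} A. Lubotzky, Z. Luria and R. Rosenthal, Random Steiner systems and bounded degree coboundary expanders of every dimension, arXiv:1512.08331.

\bibitem{LuM} A. Lubotzky and R. Meshulam, Random Latin squares and 2-dimensional expanders, {\it Adv. Math.} 272 (2015).

\bibitem{M11} R. Meshulam, Homology of balanced complexes via the Fourier transform, {\it J. Algebraic Combin.} 35 (2012).

\bibitem{M22} R. Meshulam, Random balanced Cayley complexes, arXiv:2211.02085.

\bibitem{MW} R. Meshulam and N. Wallach, Homological connectivity of random $k$-dimensional complexes, {\it Random Structures Algorithms} 34 (2009).

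\bibitem{MR} G. Musiker and V. Reiner, The cyclotomic polynomial topologically, arXiv:1012.1844.

\bibitem{OAI} OpenAI, Bounded-degree coboundary expanders in every dimension, preprint, 2026, github.com/openai/math.

\bibitem{SW} A. Shpilka and A. Wigderson, Derandomizing homomorphism testing in general groups, {\it SIAM J. Comput.} 36 (2006).

\bibitem{Viola} E. Viola, The sum of $d$ small-bias generators fools polynomials of degree $d$, {\it Comput. Complexity} 18 (2009).

\end{thebibliography}
\end{document}
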